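\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\PP}{\mathsf{P}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The orders of weakly null sequences in Banach spaces and under operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order of a weakly null sequence is the least ordinal $\xi$ for which it is $\xi$-weakly null. We prove that a set of countable ordinals is the set of orders of the weakly null sequences in some Banach space if and only if it is closed, contains $0$, and contains $\beta$ whenever it contains $\alpha+\beta$. Such a set occurs in a separable space if and only if it is analytic in the codes. We prove the corresponding theorems for operators, where the order of a sequence is recorded together with the order of its image. The theorem of Causey and Navoyan on the values of the rank $\mathsf{v}$ is the part of this classification which concerns least elements. The separable case rests on a tree space in which every weakly null sequence is uniformly close to finitely many branches.
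\end{abstract}

\maketitle

\section{Introduction}

Ordinal indices measure how far a weakly null sequence is from being norm null. Using the Schreier families of Alspach and Argyros \cite{AA}, Argyros, Mercourakis, and Tsarpalias \cite{AMT} arranged the weakly null sequences in a hierarchy of length $\omega_1$. We write $o(\xx)$ for the \emph{order} of a weakly null sequence $\xx$, the least $\xi$ for which $\xx$ is $\xi$-weakly null. Causey and Navoyan \cite{CN} assigned to an operator $A$ the rank $\mathsf{v}(A)$. This is the least order of a weakly null sequence whose image is not norm null, or $\omega_1$ if there is no such sequence. They proved \cite[Theorem 1.2]{CN} that the ranks of operators are exactly the ordinals in $[1,\omega_1]$, and that the ranks of identity operators are exactly the ordinals $\omega^\gamma$, $\gamma\leqslant\omega_1$. Causey \cite{C} then introduced the ideals $\mathfrak{G}_{\xi,\zeta}$, $\zeta<\xi$, of operators which send $\xi$-weakly null sequences to $\zeta$-weakly null sequences, and proved that they are distinct.

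The rank $\mathsf{v}$ and membership in the ideals $\mathfrak{G}_{\xi,\zeta}$ are determined by a single invariant, and in this work we find all of its values. The \emph{profiles} of an operator $A:X\to Y$ and of a Banach space $X$ are
$$\PP(A)=\{(o(\xx),o(A\xx)):\xx\text{ weakly null in }X\},\qquad \PP(X)=\{o(\xx):\xx\text{ weakly null in }X\}.$$
The first is a subset of $\Delta=\{(\xi,\zeta):\zeta\leqslant\xi<\omega_1\}$. Let $\xi\ominus\alpha$ denote the order type of $[\alpha,\xi)$, so that $\xi\ominus\alpha\leqslant\beta$ if and only if $\xi\leqslant\alpha+\beta$. We say $S\subset\Delta$ is \emph{stable} if
\begin{enumerate}[(a)]
\item $(0,0)\in S$, and $S$ is closed under coordinatewise suprema of sequences,
\item $(\xi\ominus\alpha,\zeta\ominus\alpha)\in S$ whenever $(\xi,\zeta)\in S$ and $\alpha<\omega_1$.
\end{enumerate}
We say $S\subset[0,\omega_1)$ is stable if $\{(\xi,\xi):\xi\in S\}$ is. This means that $0\in S$, that $S$ is closed in $[0,\omega_1)$, and that $\alpha+\beta\in S$ implies $\beta\in S$.

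\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item A subset of $\Delta$ is the profile of an operator if and only if it is stable.
\item A subset of $[0,\omega_1)$ is the profile of a Banach space if and only if it is stable.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{CN}. Indeed, for $1\leqslant\xi<\omega_1$ the set $\{(\xi,1)\}\cup\{(\xi\ominus\alpha,0):\alpha\geqslant1\}$ is stable, and an operator with this profile has rank $\xi$. The least non-zero member $\xi$ of a stable set of ordinals satisfies $\xi\ominus\alpha=\xi$ for all $\alpha<\xi$, so it is a power of $\omega$. Conversely, each set $\{0,\omega^\gamma\}$ with $\gamma<\omega_1$ is stable. The profile $\{0\}$ gives rank $\omega_1$.

Theorem \ref{main} also describes every possible pattern of membership in the ideals $\mathfrak{G}_{\xi,\zeta}$ with countable indices. Let $\mathsf{g}_A(\xi)$ be the least $\zeta$ such that $A$ sends $\xi$-weakly null sequences to $\zeta$-weakly null sequences.

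\begin{corollary}\label{patterns}
A function $g:[0,\omega_1)\to[0,\omega_1)$ equals $\mathsf{g}_A$ for some operator $A$ if and only if it is non-decreasing, $g(0)=0$, and $g(\alpha+\beta)\leqslant\alpha+g(\beta)$ for all $\alpha,\beta<\omega_1$. It equals $\mathsf{g}_{I_X}$ for some Banach space $X$ if and only if, in addition, $g\circ g=g$.
\end{corollary}

For uncountable profiles, the spaces used in Theorem \ref{main} are not separable. Our second theorem identifies the exact obstruction to separability. A set of countable ordinals is \emph{analytic} if it is the set of order types of the well-ordered members of an analytic set of countable linear orders. Analytic subsets of $\Delta$ are defined in the same way in Section \ref{dst}.

\begin{theorem}\label{separable}
\begin{enumerate}[(i)]
\item A subset of $\Delta$ is the profile of an operator with separable domain if and only if it is stable and analytic.
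\item A subset of $[0,\omega_1)$ is the profile of a separable Banach space if and only if it is stable and analytic.
\end{enumerate}
In both cases the spaces can be chosen to have $1$-unconditional bases.
\end{theorem}

For example, there is a separable space whose profile is exactly $\{0\}\cup\{\omega^\gamma:\gamma<\omega_1\}$. On the other hand, some profiles of Banach spaces do not occur in any separable space. To prove Theorem \ref{separable} we need a separable substitute for an $\ell_1$-sum of continuum many spaces. The terms in the next statement are defined in Section \ref{tree}.

\begin{theorem}\label{amalgam}
Let $(\|\cdot\|_\sigma)_{\sigma\in2^\nn}$ be a coherent family of seminorms on the dyadic tree. There is a Banach space $X$, with a $1$-unconditional basis indexed by nodes of the tree, such that
\begin{enumerate}[(i)]
\item $\|x\|_\sigma\leqslant\|P_\sigma x\|\leqslant2\|x\|_\sigma$ for every branch $\sigma$ and every finitely supported $x$,
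\item for every weakly null $(x_n)\subset X$ and $\ee>0$, there is a union $B$ of finitely many branches such that $\sup_n\|x_n-P_Bx_n\|\leqslant\ee$.
\end{enumerate}
\end{theorem}

The closest earlier works are \cite{CN} and \cite{C}. The convex blocking argument behind condition (b) follows \cite{AMT}, \cite[Corollary 4.9]{CN}, and \cite{C}, and we claim no novelty for that idea. Lemma \ref{blocks} is an estimate of the kind used for Schreier spaces in \cite{C}, and weighted sums of Schreier norms appear in the proof of \cite[Proposition 3.8(iv)]{CN}. Tree spaces are a standard tool for amalgamation \cite{Boss,AD,K1}, and Beanland and Braga \cite{BB} give one which, over well-founded trees, has every property stable under $\ell_1$-sums that the scalars have. The idea of making ill-founded parameters harmless, by having them produce $\ell_1$ behavior, is taken from Kurka \cite{K2}. Kurka asked whether a particular tree construction preserves the Schur property \cite[Remark 3.7(c)]{K1}, and verified this for a special family in \cite{K2}. The construction in Theorem \ref{amalgam} is a different one, and it preserves the Schur property for every coherent family.

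Scalars may be real or complex. References to \cite{CN} follow the numbering of the arXiv version.

\section{Regular families and linear orders}

For an infinite $M\subset\nn$, the collections of its infinite and finite subsets are $[M]$ and $[M]^{<\nn}$. Sets of integers are listed in increasing order. If $M=(m_n)$, put
$$M(F)=\{m_n:n\in F\},\qquad\FF(M)=\{M(F):F\in\FF\},\qquad\FF(M^{-1})=\{F:M(F)\in\FF\}.$$
A \emph{spread} of $(m_i)_{i=1}^k$ is a set $(n_i)_{i=1}^k$ with $m_i\leqslant n_i$ for all $i$. A family $\FF\subset[\nn]^{<\nn}$ is \emph{hereditary} if it is closed under subsets, \emph{spreading} if it is closed under spreads, and \emph{regular} if it has both properties and is compact in $2^\nn$. Its Cantor--Bendixson index $CB(\FF)$ is the least $\eta$ for which the $\eta$th derivative is empty. The family $\FF[\GG]$ consists of $\varnothing$ and all unions of non-empty sets $G_1<\dots<G_d$ in $\GG$ with $(\min G_r)_{r=1}^d\in\FF$. We use the following known results, in which $\Sch_\xi$ is the Schreier family of order $\xi$.

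\begin{proposition}\label{known}
Let $\xi<\omega_1$ and $M\in[\nn]$.
\begin{enumerate}[(i)]
\item \textup{(\cite{Concerning}, \cite[Proposition 2.2]{CN})} $\Sch_\xi$ is regular and $CB(\Sch_\xi)=\omega^\xi+1$. If $\FF$ is regular, then $\FF(M^{-1})$ is regular and has the same index. If $\FF,\GG$ are regular and $CB(\FF)\leqslant CB(\GG)$, then $\FF(N)\subset\GG$ for some $N\in[\nn]$.
\item \textup{(\cite{Ga})} If $\FF,\GG$ are hereditary, there is $N\in[M]$ with $\FF\cap[N]^{<\nn}\subset\GG$ or $\GG\cap[N]^{<\nn}\subset\FF$.
\item \textup{(\cite{AMT}, \cite[Corollary 4.8]{CN})} If $\GG$ is regular, $CB(\GG)\leqslant\omega^\xi$, and $\ee>0$, there is a probability measure $\mu$ on $\nn$ with $\supp\mu\in\Sch_\xi$ and $\mu(G)<\ee$ for all $G\in\GG$.
\end{enumerate}
\end{proposition}

In (iii) we may require $\supp\mu\in\FF\cap[M]^{<\nn}$ instead, for any $M\in[\nn]$ and any regular $\FF$ with $CB(\FF)>\omega^\xi$. To see this, choose $N$ with $\Sch_\xi(N)\subset\FF$. Since $\FF$ is spreading, we may take $N\subset M$. Now apply (iii) to $\GG(N^{-1})$ and transfer the measure to $N$.

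A hereditary family $\mathcal{E}$ is \emph{$\xi$-full} if $\Sch_\xi(M)\subset\mathcal{E}$ for some $M$. By (i), any regular family of index $\omega^\xi+1$ may replace $\Sch_\xi$ here, and a $\xi$-full family is $\zeta$-full for $\zeta\leqslant\xi$. If $\FF$ is spreading, an inclusion $\FF(M)\subset\mathcal{E}$ persists when $M$ is replaced by an infinite subset.

We need a version of the fine Schreier families which makes sense for ill-founded parameters. By an \emph{order} $L$ we mean a linear order $\prec$ on a possibly finite or empty subset of $\nn$. Subsets carry the induced order, and $\tp L$ is the order type when $L$ is well-ordered. For $a,b\in L$ put
$$L_b=\{c\in L:c\prec b\},\qquad L^a=\{c\in L:a\preceq c\},\qquad L^a_b=L^a\cap L_b.$$
The symbols $<$, $\min$, $\max$, and intervals of integers refer to the usual order of $\nn$. We write $J=J'+J''$ if $J'$ is an initial segment of $J$ with complement $J''$.

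For an order $J$, let $W(J)$ be the set of finitely supported functions $J\to\nn\cup\{0\}$. Two such functions are compared at the $\prec$-largest point where they differ. Let $W_n(J)$ be the finite set of those which are supported in $[1,n]$ and bounded by $n$. A \emph{labeling} of $F=(n_i)_{i=1}^k$ is a sequence $c_1>\dots>c_k$ with $c_i\in W_{n_i}(J)$. Let $\FF_J$ consist of $\varnothing$ and all finite sets which have a labeling.

\begin{lemma}\label{families}
Let $J$ be an order.
\begin{enumerate}[(i)]
\item $\FF_J$ is hereditary and spreading, contains all singletons, and contains $\FF_{J'}$ for $J'\subset J$. Its members contained in $[1,n]$ depend only on the order $J\cap[1,n]$.
\item If $J=J'+J''$, then $\FF_J=\FF_{J''}[\FF_{J'}]$.
\item If $J$ is well-ordered, then $\FF_J$ is regular and $CB(\FF_J)=\omega^{\tp J}+1$. Otherwise $[M]^{<\nn}\subset\FF_J$ for some $M\in[\nn]$.
\item If $F\in\FF_J$ has at least two elements and $\min F\leqslant k$, then for some $a\in J\cap[1,k]$ the set $F$ is a union of at most $k+1$ members of $\FF_{J_a}$.
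\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is immediate from the definition.

(ii) We have $W(J)=W(J'')\times W(J')$, ordered lexicographically, and $W_n(J)=W_n(J'')\times W_n(J')$. Split a labeled set into maximal runs on which the $J''$-component is constant. The $J'$-components label the runs, and the $J''$-components label their minima. Conversely, suppose that $G_1<\dots<G_d$ have $J'$-labels $c'_n$ and that their minima have $J''$-labels $c''_r$. Then $(c''_r,c'_n)$, for $n\in G_r$, labels the union.

(iii) If $J$ is not well-ordered, choose an infinite decreasing sequence $(c_i)$ in $W(J)$ and $M=(m_i)$ with $c_i\in W_{m_i}(J)$.

If $J$ is well-ordered, identify $W(J)$ with $\theta=\omega^{\tp J}$. By K\"onig's lemma, no infinite set has all its finite initial segments in $\FF_J$, so $\FF_J$ is compact. For $\eta\leqslant\theta$, let $\mathcal{R}_\eta$ consist of $\varnothing$ and the sets having a labeling with all labels at least $\eta$. This family is hereditary and spreading. Hence $F$ is a non-isolated point of it if and only if $F\cup\{n\}\in\mathcal{R}_\eta$ for some $n>F$. For $\eta<\theta$ this happens exactly when $F\in\mathcal{R}_{\eta+1}$, since $\eta\in W_n(J)$ for large $n$. A finite set has finitely many labelings, so $\mathcal{R}_\eta=\bigcap_{\eta'<\eta}\mathcal{R}_{\eta'}$ for limit $\eta$. Thus $\mathcal{R}_\eta$ is the $\eta$th derivative of $\FF_J$, and $\mathcal{R}_\theta=\{\varnothing\}$.

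(iv) The first label $c_1$ is non-zero. Let $a\leqslant k$ be the $\prec$-largest point of its support. All labels vanish above $a$, and their values at $a$ form a non-increasing sequence in $\{0,\dots,k\}$. On each run where this value is constant, the restrictions to $J_a$ form a labeling.
\end{proof}

\section{Quantified weak convergence}

Let $\xx=(x_n)$ be a bounded sequence in a seminormed space. For $\ee>0$, let $\fF_\ee(\xx)$ be the hereditary family of finite sets $F$ such that every convex combination of $(x_n)_{n\in F}$ has norm at least $\ee$. Let $o(\xx)$ be the least $\xi<\omega_1$ such that no $\fF_\ee(\xx)$ is $\xi$-full, and put $o(\xx)=\infty$ if there is no such $\xi$.

By \cite[Theorem 3.1 and Proposition 3.6]{CN}, $o(\xx)\leqslant\xi$ if and only if $\xx$ is $\xi$-weakly null in the sense of that paper. Moreover, $o(\xx)=0$ if and only if $\xx$ is norm null, and $o(\xx)<\omega_1$ if and only if $\xx$ is weakly null. It is also known that
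\begin{equation}\label{sum}
o(\xx+\yy)\leqslant\max\{o(\xx),o(\yy)\};
\end{equation}
see \cite[Section 2.2]{C}. Directly from the definition, passing to a subsequence or applying an operator cannot increase the order. Also, $o(\xx)\leqslant\xi$ if for every $\ee>0$ there is $\yy$ with $o(\yy)\leqslant\xi$ and $\limsup_n\|x_n-y_n\|\leqslant\ee$.

\begin{lemma}\label{ellone}
Let $\xx$ be a bounded sequence in $(\bigoplus_{i\in\Gamma}Z_i)_{\ell_1}$. If $\xx$ is weakly null, then
\begin{equation}\label{tails}
\text{for every $\ee>0$ there is a finite $\Gamma_0\subset\Gamma$ with }\sup_n\sum_{i\notin\Gamma_0}\|x_n(i)\|\leqslant\ee.
\end{equation}
Whenever \eqref{tails} holds, $o(\xx)=\sup_io\bigl((x_n(i))_n\bigr)$.
\end{lemma}

\begin{proof}
If \eqref{tails} fails for $\ee$, there are $n_1<n_2<\dots$ and norm one functionals $f_k$, supported on disjoint finite subsets of $\Gamma$, with $|f_k(x_{n_k})|>\ee/2$. The map $x\mapsto(f_k(x))_k$ is a bounded operator into $\ell_1$, and the image of $\xx$ is not norm null. By Schur's theorem, $\xx$ is not weakly null. The last statement follows from \eqref{sum} and the remarks after it.
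\end{proof}

For an operator $A$, write $o_A(\xx)=(o(\xx),o(A\xx))$. Suprema of pairs are taken coordinatewise. If a member of $\Delta$ is the supremum of a non-empty family of pairs, it is the supremum of a countable subfamily.

\begin{lemma}\label{joins}
Let $A:X\to Y$ be an operator.
\begin{enumerate}[(i)]
\item $\PP(A)$ is closed under suprema of sequences.
\item Every weakly null $\xx$ in $X$ has subsequences $\xx^1,\xx^2,\dots$ such that $o_A(\xx)=\sup_ko_A(\yy^k)$ for every choice of subsequences $\yy^k$ of $\xx^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xx^k\subset B_X$, $k\in\nn$, be weakly null. Partition $\nn$ into infinite sets $N_k$, and let $\xx$ list $k^{-1}\xx^k$ along $N_k$. Then $o(\xx)\geqslant\sup_ko(\xx^k)$. Suppose $\Sch_\beta(M)\subset\fF_\ee(\xx)$. Then $\|x_n\|\geqslant\ee$ for $n\in M$, so $M$ meets only finitely many $N_k$. Passing to an infinite subset of $M$ inside one $N_k$ gives $o(\xx^k)>\beta$. Hence $o(\xx)=\sup_ko(\xx^k)$, and in particular $\xx$ is weakly null. The same argument applies to $A\xx$.

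(ii) For each $\beta<o(\xx)$, choose a subsequence $\yy$ and $\ee>0$ with $\Sch_\beta\subset\fF_\ee(\yy)$. For each $\beta<o(A\xx)$, choose a subsequence $\yy$ and $\ee>0$ with $\Sch_\beta\subset\fF_\ee(A\yy)$. These inclusions pass to further subsequences. List the chosen sequences together with $\xx$, with repetitions if necessary.
\end{proof}

\section{Spaces associated with linear orders}

For $u\in c_{00}$ and $F\subset\nn$, let $Fu$ be the restriction of $u$ to $F$. For an order $J$ put
$$\|u\|_J=\max_{F\in\FF_J}\|Fu\|_{\ell_1}.$$
A \emph{block sequence} is a sequence $\uu=(u_n)$ in $c_{00}$ with $\supp u_n\subset(m_{n-1},m_n]$ for some $0=m_0<m_1<\dots$. Its order with respect to $\|\cdot\|_J$ is denoted by $o_J(\uu)$.

\begin{lemma}\label{blocks}
Let $J=J'+J''$, and let $\uu$ be a block sequence with $C=\sup_n\|u_n\|_J<\infty$.
\begin{enumerate}[(i)]
\item Suppose $\|u_n\|_{J'}\not\to0$. Then $o_J(\uu)>\tp J''$ if $J''$ is well-ordered, and $o_J(\uu)=\infty$ otherwise.
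\item Suppose $J''$ is well-ordered and $\|u_n\|_{J_a}\to0$ for every $a\in J'$. Then $o_J(\uu)\leqslant\tp J''+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After passing to a subsequence, there are $\ee>0$ and $G_n\in\FF_{J'}$ with $G_n\subset\supp u_n$ and $\|G_nu_n\|_{\ell_1}\geqslant\ee$. Since $\min G_n\geqslant n$, Lemma \ref{families}(ii) gives $\bigcup_{n\in F}G_n\in\FF_J$ for every $F\in\FF_{J''}$. Thus $\FF_{J''}\subset\fF_\ee(\uu)$, and we apply Lemma \ref{families}(iii).

(ii) Put $\beta=\tp J''$. If the conclusion fails, we may pass to a subsequence and assume $\Sch_{\beta+1}\subset\fF_\ee(\uu)$ for some $\ee>0$. After passing to a further subsequence, we may also assume that
$$(m_{n-1}+1)\|u_n\|_{J_a}\leqslant\ee/2\qquad\text{for all $n$ and all }a\in J'\cap[1,m_{n-1}].$$
Let $M=(m_n)_{n\geqslant1}$ and $\GG=\FF_{J''}(M^{-1})$.

Fix a non-empty $K\in\FF_J$. Write it as a union of sets $G_1<\dots<G_d$ in $\FF_{J'}$ whose minima form a member of $\FF_{J''}$. Let $T$ be the set of $n$ for which $(m_{n-1},m_n]$ contains one of these minima. Then $M(T)$ is a spread of a subset of the minima, so $T\in\GG$. If $n\notin T$, at most one $G_r$ meets $(m_{n-1},m_n]$, and such a set has $\min G_r\leqslant m_{n-1}$ and at least two elements. By Lemma \ref{families}(iv), $\|Ku_n\|_{\ell_1}\leqslant\ee/2$. Consequently, every finitely supported probability measure $\mu$ satisfies
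$$\Bigl\|\sum_n\mu(n)u_n\Bigr\|_J\leqslant\ee/2+C\max_{T\in\GG}\mu(T).$$
Since $CB(\GG)=\omega^\beta+1\leqslant\omega^{\beta+1}$, Proposition \ref{known}(iii) gives $\mu$ with support in $\Sch_{\beta+1}$ for which the right side is less than $\ee$. This is a contradiction.
\end{proof}

Let $R_b$ denote restriction to $\nn\cap[b,\infty)$. For an order $L$, define the seminorm
$$\|u\|_{E_L}=\sum_{b\in L}2^{-b}\|R_bu\|_{L_b}\leqslant\|u\|_{\ell_1}.$$
Let $E_L$ be the completion of $c_{00}$ modulo the null vectors. The unit vectors of non-zero norm form a $1$-unconditional basis, and $E_\varnothing=\{0\}$. Because of the factors $R_b$, Lemma \ref{families}(i) gives
\begin{equation}\label{local}
\text{if $\supp u\subset[1,n]$, then $\|u\|_{E_L}$ depends only on $u$ and the order $L\cap[1,n]$.}
\end{equation}

A \emph{pair} $(L,H)$ consists of an order $L$ and an initial segment $H$ of it. For well-ordered $L$, put $\tp(L,H)=(\tp L,\tp H)$. Since $\|u\|_{E_H}\leqslant\|u\|_{E_L}$, the identity on $c_{00}$ induces a contraction $i_{L,H}:E_L\to E_H$.

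We call $L$ \emph{tame} if there is a finite $G\subset L$ such that, for every $a\in L$, some $g\in G$ satisfies $g\preceq a$ and $L^g\cong L^a$. Every well-order is tame, because $a\mapsto\tp L^a$ is non-increasing and so takes finitely many values.

For a block sequence $\uu$, put
$$I_L(\uu)=\{b\in L:\|u_n\|_{L_b}\not\to0\}.$$
This is a final segment of $L$.

\begin{proposition}\label{compute}
Let $(L,H)$ be a pair with $L$ tame, and let $\uu$ be a block sequence. Suppose that $\uu$ is weakly null in $E_L$, or that $L$ is well-ordered and $\uu$ is bounded in $\ell_1$. Then $I=I_L(\uu)$ is well-ordered, and the orders of $\uu$ in $E_L$ and $E_H$ are $\tp I$ and $\tp(I\cap H)$, respectively.
\end{proposition}

\begin{proof}
The map $u\mapsto(2^{-b}R_bu)_{b\in L}$ embeds $E_L$ isometrically in an $\ell_1$-sum, and under either hypothesis the image of $\uu$ satisfies \eqref{tails}. Also $R_bu_n=u_n$ for $n\geqslant b$. By Lemma \ref{ellone}, the two orders in question are
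$$\sup_{b\in L}o_{L_b}(\uu)\qquad\text{and}\qquad\sup_{b\in H}o_{L_b}(\uu).$$
The terms with $b\notin I$ are zero, so we may assume $I\neq\varnothing$.

We show that $I$ is well-ordered. Only the weakly null case needs proof. If $a\in I$ and $L^a$ is not well-ordered, then $L^a_b$ is not well-ordered for some $b\succ a$. Lemma \ref{blocks}(i), applied to $L_b=L_a+L^a_b$, then gives $o_{L_b}(\uu)=\infty$, which is impossible. So $L^a$ is well-ordered for every $a\in I$. By tameness, $I$ is covered by finitely many well-ordered final segments $L^g$, and it is contained in the largest of them.

Let $a$ be the $\prec$-least element of $I$. For $b\in I$, both parts of Lemma \ref{blocks} apply to $L_b=L_a+L^a_b$, and they give $o_{L_b}(\uu)=\tp L^a_b+1$. Taking suprema over $I$ and over $I\cap H$ completes the proof.
\end{proof}

\begin{corollary}\label{model}
Let $S\subset\Delta$ be stable, and let $(L,H)$ be a pair with $L$ tame. Suppose that $\tp(L^a,H\cap L^a)\in S$ whenever $a\in L$ and $L^a$ is well-ordered. Then $\PP(i_{L,H})\subset S$. If $L$ is well-ordered, then $\tp(L,H)\in\PP(i_{L,H})$.
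\end{corollary}

\begin{proof}
A well-ordered final segment of $L$ is empty or of the form $L^a$. By Proposition \ref{compute}, the pair of orders of any weakly null block sequence therefore belongs to $S$. Every weakly null sequence in $E_L$ has a subsequence which differs from a block sequence by a norm null sequence. The inclusion now follows from Lemma \ref{joins}(ii) and condition (a). For the last statement, apply Proposition \ref{compute} to the unit vectors, for which $I=L$.
\end{proof}

\section{Convex combinations and the classification of profiles}

For a finitely supported probability measure $\nu$ on $\nn$, write $\nu\cdot\xx=\sum_i\nu(i)x_i$. We also regard $\nu$ as a member of $c_{00}$. Let $L$ be an order and $N\in[\nn]$. A bounded sequence $\xx$ is \emph{$L$-controlled on $N$} if for every $\ee>0$ there is $C\in\nn$ such that
\begin{equation}\label{control}
\|\nu\cdot\xx\|\leqslant\ee+C\|\nu\|_{E_L}
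\end{equation}
for all finitely supported probability measures $\nu$ on $N\cap[C,\infty)$. This property passes to infinite subsets of $N$.

\begin{lemma}\label{controlled}
Let $L$ be well-ordered, and let $\xx$ be a bounded sequence in a Banach space.
\begin{enumerate}[(i)]
\item If $o(\xx)\leqslant\tp L$, every $M\in[\nn]$ has an infinite subset on which $\xx$ is $L$-controlled.
\item If $\xx$ is $L$-controlled on $N$ and $\boldsymbol\mu=(\mu_n)$ is a block sequence of probability measures on $N$, then $o((\mu_n\cdot\xx)_n)\leqslant\tp I_L(\boldsymbol\mu)$. In particular, $o((x_n)_{n\in N})\leqslant\tp L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $L=\varnothing$, then $\xx$ is norm null and the claim is clear. Assume $L\neq\varnothing$ and $\|x_n\|\leqslant1$, and fix $\ee>0$. For each $k$, choose $b_k\in L$ with $a\preceq b_k$ for all $a\in L\cap[1,k]$. Let $\GG_k$ be the family of unions of at most $k+1$ members of $\FF_{L_{b_k}}$. It is hereditary and spreading. By Lemma \ref{families}, it contains every $F\in\FF_L$ with $\min F=k$.

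We claim that $\fF_\ee(\xx)\cap[N]^{<\nn}\subset\GG_k$ for some $k$ and some $N\in[M]$. Otherwise, Proposition \ref{known}(ii) gives infinite sets $M\supset N_1\supset N_2\supset\dots$ with $\GG_k\cap[N_k]^{<\nn}\subset\fF_\ee(\xx)$. Choose an increasing sequence $N=(n_k)$ with $n_k\in N_k$. If $F\in\FF_L$ and $\min F=k$, then $N(F)\in\GG_k\cap[N_k]^{<\nn}$. Hence $\FF_L(N)\subset\fF_\ee(\xx)$, contrary to $o(\xx)\leqslant\tp L$.

Fix $k$ and $N$ as in the claim, and put $b=b_k$. Let $\nu$ be a finitely supported probability measure on $N\cap[b,\infty)$, and let $x^*$ be a functional of norm at most one with $x^*(\nu\cdot\xx)=\|\nu\cdot\xx\|$. The set $K=\{i\in\supp\nu:\operatorname{Re}x^*(x_i)\geqslant\ee\}$ belongs to $\fF_\ee(\xx)$, and hence to $\GG_k$. Therefore
$$\|\nu\cdot\xx\|\leqslant\ee+\nu(K)\leqslant\ee+(k+1)\|\nu\|_{L_b}\leqslant\ee+(k+1)2^b\|\nu\|_{E_L}.$$
Apply this successively with $\ee=1,1/2,1/3,\dots$ and take a diagonal set.

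(ii) Put $\yy=(\mu_n\cdot\xx)_n$, and let $C$ correspond to $\ee$ in \eqref{control}. If $F\in\fF_{2\ee}(\yy)$ and $\min F\geqslant C$, then every convex combination $\nu$ of $(\mu_n)_{n\in F}$ has $\|\nu\|_{E_L}\geqslant\ee/C$. So $o(\yy)$ is at most the order of $\boldsymbol\mu$ in $E_L$, which is $\tp I_L(\boldsymbol\mu)$ by Proposition \ref{compute}. For the last statement use Dirac measures.
\end{proof}

\begin{proposition}\label{necessity}
The profile of every operator is stable.
\end{proposition}

\begin{proof}
Condition (a) follows from Lemma \ref{joins}(i). For (b), let $o_A(\xx)=(\xi,\zeta)\in\Delta$. We may assume $\alpha<\xi$. Choose a well-ordered pair $(L,H)$ of type $(\xi,\zeta)$, and $a\in L$ with $\tp L_a=\alpha$. Then
$$\tp(L^a,H\cap L^a)=(\xi\ominus\alpha,\zeta\ominus\alpha).$$

Fix $b\in L^a$. Since $\tp L_b<\xi$, there are a subsequence $\xx'$ of $\xx$ and $\ee>0$ with $\FF_{L_b}\subset\fF_\ee(\xx')$. By Lemma \ref{controlled}(i), there is $N$ on which $\xx'$ is $L$-controlled and $A\xx'$ is $H$-controlled. For $c\prec a$ we have $CB(\FF_{L_c})\leqslant\omega^\alpha<CB(\FF_{L_a})$. The remark after Proposition \ref{known} therefore lets us choose a block sequence $\boldsymbol\mu$ of probability measures on $N$ with
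$$\supp\mu_n\in\FF_{L_a},\qquad\|\mu_n\|_{L_c}<1/n\quad\text{for all }c\in L_a\cap[1,n].$$
Then $I_L(\boldsymbol\mu)=L^a$ and $I_H(\boldsymbol\mu)=H\cap L^a$. By Lemma \ref{controlled}(ii), the sequence $\yy=(\mu_n\cdot\xx')_n$ satisfies
\begin{equation}\label{upper}
o(\yy)\leqslant\xi\ominus\alpha,\qquad o(A\yy)\leqslant\zeta\ominus\alpha.
\end{equation}
If $F\in\FF_{L^a_b}$, then $\bigcup_{n\in F}\supp\mu_n\in\FF_{L_b}$ by Lemma \ref{families}(ii). Hence $\FF_{L^a_b}\subset\fF_\ee(\yy)$, and $o(\yy)>\tp L^a_b$.

For $b\in H\cap L^a$, we repeat the construction starting from a subsequence with $\FF_{L_b}\subset\fF_\ee(A\xx')$. This gives a sequence $\yy$ satisfying \eqref{upper} and $o(A\yy)>\tp L^a_b$. The supremum of the countably many pairs $o_A(\yy)$ obtained in these two ways is $(\xi\ominus\alpha,\zeta\ominus\alpha)$. It belongs to $\PP(A)$ by Lemma \ref{joins}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
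Necessity is Proposition \ref{necessity}, applied to $I_X$ in case (ii). Let $S\subset\Delta$ be stable. For each $s\in S$, choose a well-ordered pair $(L(s),H(s))$ of type $s$. By condition (b) and Corollary \ref{model},
$$s\in\PP(i_{L(s),H(s)})\subset S.$$
Let $A$ be the direct sum of these operators, acting from $(\bigoplus_{s\in S}E_{L(s)})_{\ell_1}$ to $(\bigoplus_{s\in S}E_{H(s)})_{\ell_1}$. Then $S\subset\PP(A)$. By Lemma \ref{ellone}, each member of $\PP(A)$ is a supremum of members of $S$. It is then a countable supremum, and so belongs to $S$. If $S$ lies on the diagonal, then $H(s)=L(s)$ for all $s$ and $A$ is an identity operator. This gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{patterns}]
We have $\mathsf{g}_A(\xi)=\sup\{\zeta:(\xi',\zeta)\in\PP(A),\ \xi'\leqslant\xi\}$, so $\mathsf{g}_A$ is non-decreasing and vanishes at $0$. If $(\xi',\zeta)\in\PP(A)$ and $\xi'\leqslant\alpha+\beta$, then (b) gives $\zeta\ominus\alpha\leqslant\mathsf{g}_A(\beta)$. Hence $\mathsf{g}_A(\alpha+\beta)\leqslant\alpha+\mathsf{g}_A(\beta)$.

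Conversely, let $g$ have the three properties. Taking $\beta=0$ gives $g(\xi)\leqslant\xi$. The set $\{(\xi,\zeta):\zeta\leqslant g(\xi)\}$ satisfies (a) by monotonicity and (b) by the inequality. An operator with this profile has $\mathsf{g}_A=g$.

The function $\mathsf{g}_{I_X}(\xi)=\max(\PP(X)\cap[0,\xi])$ is idempotent. Suppose that $g$ has the three properties and is idempotent, and let $S$ be its set of fixed points. Then $0\in S$, and $S$ is closed because $g$ is non-decreasing and $g(\xi)\leqslant\xi$. If $\alpha+\beta\in S$, then $\alpha+\beta\leqslant\alpha+g(\beta)$, so $\beta\in S$. Finally, $g(\xi)=\max(S\cap[0,\xi])$, and Theorem \ref{main}(ii) applies.
\end{proof}

\section{A tree construction}\label{tree}

Let $D$ be the set of finite sequences of zeros and ones. We identify $\sigma\in2^\nn$ with the branch $\{\sigma|_k:k\geqslant0\}$. For $B\subset D$, let $P_B$ be the coordinate projection of $c_{00}(D)$ onto $B$. Let $Q_t$ be the projection onto the nodes extending $t$, including $t$ itself. For $k\geqslant1$, put $Q_{\sigma,k}=Q_t$, where $t$ is obtained from $\sigma|_k$ by changing the last digit. Thus $I-P_\sigma=\sum_{k\geqslant1}Q_{\sigma,k}$.

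A seminorm $p$ is a \emph{lattice seminorm} if $|x|\leqslant|y|$ implies $p(x)\leqslant p(y)$. A family $(\|\cdot\|_\sigma)_{\sigma\in2^\nn}$ of lattice seminorms on $c_{00}(D)$ is \emph{coherent} if
\begin{enumerate}[(1)]
\item $\|x\|_\sigma=\|P_\sigma x\|_\sigma\leqslant\|P_\sigma x\|_{\ell_1}$ for all $x$ and $\sigma$,
\item $\|x\|_\sigma=\|x\|_\tau$ whenever $x$ is supported in $\sigma\cap\tau$.
\end{enumerate}
Given such a family, put $r_0=0$ and define recursively
$$\rho_{j,\sigma}(x)=\|x\|_\sigma+\sum_{k\geqslant1}r_j(Q_{\sigma,k}x),\qquad r_{j+1}(x)=\sup_\sigma\rho_{j,\sigma}(x).$$
By induction, each $r_j$ is a lattice seminorm and $r_j\leqslant r_{j+1}\leqslant\|\cdot\|_{\ell_1}$. Let $X$ be the completion of $c_{00}(D)$, modulo null vectors, under
$$\|x\|=\sum_{j\geqslant1}2^{-j}r_j(x).$$
The unit vectors of non-zero norm form a $1$-unconditional basis. The projections and seminorms above extend continuously to $X$, and the identity $r_{j+1}=\sup_\sigma\rho_{j,\sigma}$ remains valid there. Let $X_j$ denote the Banach space associated with $r_j$.

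\begin{proof}[Proof of Theorem \ref{amalgam}]
(i) Let $x$ be supported in $\sigma$. Then $\rho_{j,\sigma}(x)=\|x\|_\sigma$. If $\tau\neq\sigma$, coherence gives $\|x\|_\tau\leqslant\|x\|_\sigma$, and $Q_{\tau,k}x$ is non-zero for at most one $k$. So $r_{j+1}(x)\leqslant\|x\|_\sigma+r_j(x)$. It follows that $\|x\|_\sigma\leqslant r_j(x)\leqslant j\|x\|_\sigma$ for $j\geqslant1$. Now use $\sum_j2^{-j}=1$ and $\sum_jj2^{-j}=2$.

(ii) Let $(x_n)$ be weakly null. Since $X$ embeds isometrically in $(\bigoplus_jX_j)_{\ell_1}$, Lemma \ref{ellone} shows that $\sup_n\sum_{j>j_0}2^{-j}r_j(x_n)\to0$ as $j_0\to\infty$. The $r_j$ are increasing lattice seminorms, so it suffices to prove the following for each $j$.
\begin{quote}
For every $\delta>0$ there is a finite union $B$ of branches with $\sup_nr_j(x_n-P_Bx_n)\leqslant\delta$.
\end{quote}
This is trivial for $j=0$. Assume it for $j$, and fix $\delta>0$.

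For each $\sigma$, the map $x\mapsto(Q_{\sigma,k}x)_k$ is bounded from $X$ into $\ell_1(X_{j+1})$, because $\sum_kr_{j+1}(Q_{\sigma,k}x)\leqslant r_{j+2}(x)$. By Lemma \ref{ellone}, there is $l$ such that $\sum_{k>l}r_{j+1}(Q_{\sigma,k}x_n)\leqslant\delta/2$ for all $n$. Put $t(\sigma)=\sigma|_l$. Since $Q_{t(\sigma)}(I-P_\sigma)=\sum_{k>l}Q_{\sigma,k}$, we have
\begin{equation}\label{cone}
\sup_nr_{j+1}\bigl(Q_{t(\sigma)}(I-P_\sigma)x_n\bigr)\leqslant\delta/2.
\end{equation}
The basic clopen sets determined by the nodes $t(\sigma)$ cover $2^\nn$, and any two of them are nested or disjoint. By compactness there are $\sigma_1,\dots,\sigma_m$ such that every branch passes through exactly one of the nodes $t_i=t(\sigma_i)$.

By the inductive hypothesis, there is a finite union $B$ of branches such that $z_n=x_n-P_Bx_n$ satisfies $r_j(z_n)\leqslant\delta/(2m)$ for all $n$. Enlarging $B$ preserves this estimate, so we may assume $B\supset\sigma_1\cup\dots\cup\sigma_m$. A node which extends no $t_i$ is an initial segment of some $t_i$, and so lies in $B$. Hence $z_n=\sum_{i=1}^mQ_{t_i}z_n$.

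Let $\tau$ be any branch, and let $t_i$ be the node through which it passes. By \eqref{cone},
$$\rho_{j,\tau}(Q_{t_i}z_n)\leqslant r_{j+1}(Q_{t_i}z_n)\leqslant\delta/2.$$
For $h\neq i$, the vector $Q_{t_h}z_n$ lies in the range of a single $Q_{\tau,k}$. Therefore
$$\rho_{j,\tau}(Q_{t_h}z_n)=r_j(Q_{t_h}z_n)\leqslant\delta/(2m).$$
Summing gives $\rho_{j,\tau}(z_n)\leqslant\delta$. Taking the supremum over $\tau$ gives $r_{j+1}(z_n)\leqslant\delta$, which completes the induction.
\end{proof}

Suppose $(\|\cdot\|'_\sigma)$ is a second coherent family, with $\|\cdot\|'_\sigma\leqslant\|\cdot\|_\sigma$ for all $\sigma$, and let $X'$ be the space built from it. The identity on $c_{00}(D)$ induces a contraction $A:X\to X'$ which commutes with coordinate projections. Let $A_\sigma$ be the corresponding contraction between the Banach spaces associated with $\|\cdot\|_\sigma$ and $\|\cdot\|'_\sigma$.

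\begin{corollary}\label{treeprofile}
$\PP(A)$ is the set of suprema of sequences in $\bigcup_\sigma\PP(A_\sigma)$.
\end{corollary}

\begin{proof}
By Theorem \ref{amalgam}(i), $A_\sigma$ is the restriction of $A$ to $P_\sigma X$, up to isomorphisms. With Lemma \ref{joins}(i), this gives one inclusion.

Let $\xx$ be weakly null in $X$. If $B$ is a finite union of branches, then $P_B\xx$ is a finite sum of coordinate projections of sequences $P_\sigma\xx$. By \eqref{sum} and Theorem \ref{amalgam}(ii), $o(\xx)=\sup_\sigma o(P_\sigma\xx)$. The same holds for $A\xx$ in $X'$. Thus $o_A(\xx)=\sup_\sigma o_A(P_\sigma\xx)$, and countably many $\sigma$ suffice.
\end{proof}

\section{Separable spaces and descriptive set theory}\label{dst}

The set $\mathcal{O}$ of all pairs $(L,H)$ is a closed subset of $2^{\nn\times\nn}\times2^\nn$. We say $S\subset\Delta$ is \emph{analytic} if there is an analytic $\mathcal{A}\subset\mathcal{O}$ with
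\begin{equation}\label{represent}
S=\{\tp(L,H):(L,H)\in\mathcal{A},\ L\text{ is well-ordered}\}.
\end{equation}
The set $\mathcal{A}$ may have ill-founded members. Closing $\mathcal{A}$ under isomorphism keeps it analytic and does not change $S$. A set of ordinals is analytic exactly when the corresponding subset of the diagonal is. Every countable subset of $\Delta$ is analytic.

\begin{proposition}\label{isanalytic}
If $A:X\to Y$ is an operator and $X$ is separable, then $\PP(A)$ is analytic.
\end{proposition}

\begin{proof}
Let $\mathcal{A}$ be the set of $(L,H)\in\mathcal{O}$ for which there exist $\xx\in B_X^\nn$ and $(N_k)\in[\nn]^\nn$ such that
\begin{enumerate}[(1)]
\item on every $N_k$, the sequence $\xx$ is $L$-controlled and $A\xx$ is $H$-controlled,
\item for each $b\in L$ there are $k,m\in\nn$ with $\FF_{L_b}(N_k)\subset\fF_{1/m}(\xx)$,
\item for each $b\in H$ there are $k,m\in\nn$ with $\FF_{L_b}(N_k)\subset\fF_{1/m}(A\xx)$.
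\end{enumerate}
In \eqref{control}, and in the definition of $\fF_\ee$, it is enough to consider rational $\ee$ and rational coefficients. By Lemma \ref{families}(i) and \eqref{local}, conditions (1)--(3) therefore define a Borel subset of the Polish space $\mathcal{O}\times B_X^\nn\times[\nn]^\nn$. So $\mathcal{A}$ is analytic.

Let $L$ be well-ordered. Suppose $(L,H)\in\mathcal{A}$, and put $\xx^k=(x_n)_{n\in N_k}$. By (1) and Lemma \ref{controlled}(ii), $o_A(\xx^k)\leqslant\tp(L,H)$ coordinatewise. By (2) and (3), $\sup_ko_A(\xx^k)=\tp(L,H)$. Hence $\tp(L,H)\in\PP(A)$ by Lemma \ref{joins}(i).

Conversely, suppose $o_A(\xx)=\tp(L,H)$ with $\xx\subset B_X$. Each of the countably many inclusions required in (2) and (3) holds for some infinite set. List these sets together with $\nn$, and shrink each of them by Lemma \ref{controlled}(i) so that (1) holds. The inclusions persist, so $(L,H)\in\mathcal{A}$.
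\end{proof}

We use the following form of the tree representation of analytic sets. If $\mathcal{B}\subset\mathcal{O}$ is non-empty and analytic, there is a surjection $\tau\mapsto(L(\tau),H(\tau))$ from $\nn^\nn$ onto $\mathcal{B}$ such that
\begin{equation}\label{param}
\tau|_n\text{ determines the restriction of $(L(\tau),H(\tau))$ to }[1,n].
\end{equation}
To obtain it, identify a pair with the sequence of its restrictions to $[1,n]$, $n\in\nn$. These lie in a countable set $\Lambda$. Then $\mathcal{B}$ is the projection of the set of branches of a pruned tree on $\Lambda\times\nn$ \cite[2.4 and 14.3]{Ke}. Enumerate the immediate successors of each node by $\nn$, allowing repetitions.

\begin{proof}[Proof of Theorem \ref{separable}]
Necessity follows from Propositions \ref{necessity} and \ref{isanalytic}. Let $S\subset\Delta$ be stable and analytic, and choose an isomorphism invariant analytic set $\mathcal{A}$ satisfying \eqref{represent}. Put
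$$\mathcal{B}=\{(L,H)\in\mathcal{O}:L\text{ is tame, and }(L^a,H\cap L^a)\in\mathcal{A}\text{ for all }a\in L\}.$$
If $S$ lies on the diagonal, we also require $H=L$. Tameness asserts the existence of a finite set and a sequence of isomorphisms, so it is an analytic condition. Thus $\mathcal{B}$ is analytic. By condition (b), $\mathcal{B}$ contains every well-ordered pair whose type is in $S$. Corollary \ref{model} now gives
\begin{equation}\label{union}
\bigcup_{(L,H)\in\mathcal{B}}\PP(i_{L,H})=S.
\end{equation}

Parametrize $\mathcal{B}$ as in \eqref{param}. For $\sigma\in2^\nn$, let $s_1<s_2<\dots$ be the finite or infinite list of positions at which $\sigma$ equals $1$. Put $\widehat\sigma=(s_1,s_2-s_1,s_3-s_2,\dots)$, and define
$$U_\sigma x=\sum_nx(\sigma|_{s_n})e_n\qquad(x\in c_{00}(D)).$$
Choose $\tau\in\nn^\nn$ extending or equal to $\widehat\sigma$, and set
$$\|x\|_\sigma=\|U_\sigma x\|_{E_{L(\tau)}},\qquad\|x\|'_\sigma=\|U_\sigma x\|_{E_{H(\tau)}}.$$
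By \eqref{local} and \eqref{param}, the choice of $\tau$ is immaterial. Both families are coherent. Indeed, suppose $x$ is supported in the common part of distinct branches $\sigma$ and $\sigma'$, and that this part has $n$ ones. Then $U_\sigma x=U_{\sigma'}x$ is supported in $[1,n]$, and $\widehat\sigma$ and $\widehat{\sigma'}$ have the same first $n$ terms. So \eqref{local} and \eqref{param} apply again.

Let $A:X\to X'$ be the operator of Corollary \ref{treeprofile}. If $\sigma$ has finitely many ones, then $A_\sigma$ has finite-dimensional domain and profile $\{(0,0)\}$. Otherwise $A_\sigma$ is isometrically equivalent to $i_{L(\widehat\sigma),H(\widehat\sigma)}$, and every member of $\mathcal{B}$ arises in this way. By \eqref{union}, Corollary \ref{treeprofile}, and condition (a), we have $\PP(A)=S$.

If $S$ lies on the diagonal, the two families coincide and $A=I_X$. Finally, taking the $\ell_1$-sum of $A$ with $I_{\ell_1}$ does not change the profile. It ensures that the spaces are infinite-dimensional, and their bases remain $1$-unconditional.
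\end{proof}

Consider the orders $L$ such that $L^a\cong L$ for every $a\in L$. They form an analytic set, whose well-ordered members have exactly the types $0$ and $\omega^\gamma$, $\gamma<\omega_1$. This set of types is stable, which proves the example stated after Theorem \ref{separable}.

We finish by showing that analyticity is a real restriction. The proof is a standard closed game argument, of the kind used by Kueker \cite{Ku}.

\begin{corollary}
If $X$ is separable, then $\{\xi:\xi+1\in\PP(X)\}$ either contains or is disjoint from a closed unbounded subset of $[0,\omega_1)$. Consequently, there is a Banach space whose profile is not the profile of any separable Banach space.
\end{corollary}

\begin{proof}
Put $B=\{\xi:\xi+1\in\PP(X)\}$, which we may assume is non-empty. Take an analytic set of orders representing $\PP(X)$, keep the members which have a largest element, and delete that element. The result is an analytic set representing $B$. Parametrize it by $\tau\mapsto L(\tau)$ as in \eqref{param}.

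Consider the game in which, in round $n$, player I names $\alpha_n<\omega_1$, and player II names $\tau(n),k_n\in\nn$ and $f(n)<\omega_1$. Player II wins if $f$ is strictly increasing on the order $L(\tau)$, and if $k_n\in L(\tau)$ and $f(k_n)=\alpha_n$ for all $n$. A loss by II is visible at a finite stage, so one player has a winning strategy \cite[20.1]{Ke}. There is a closed unbounded set of ordinals $\xi>0$ such that this strategy names only ordinals below $\xi$ as long as the opponent does. Fix such a $\xi$.

If the strategy belongs to II, let I enumerate $\xi$. Then $f$ is an isomorphism of $L(\tau)$ onto $\xi$, so $\xi\in B$. If the strategy belongs to I, then $\xi\notin B$. Otherwise II could defeat it by following a parameter $\tau$ with $\tp L(\tau)=\xi$ and the isomorphism $f:L(\tau)\to\xi$, extended by zero. This proves the first statement.

The set $\{\omega^\gamma:0<\gamma<\omega_1\}$ is closed and unbounded, so it has a subset $T$ such that both $T$ and its complement are stationary. The set
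$$S=\{0\}\cup\{\omega^\gamma:\gamma<\omega_1\}\cup\{\xi+1:\xi\in T\}$$
is stable, and hence is the profile of a Banach space by Theorem \ref{main}. Since $\{\xi:\xi+1\in S\}=\{0\}\cup T$, it is not the profile of a separable space.
\end{proof}

\end{document}
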